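\documentclass[prd,aps,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{Weak Decays of Doubly Heavy Baryons:\\ the $1/2\to1/2$ form factors from large-$N_c$ factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LHCb has now observed all three ground-state doubly charmed baryons, but their weak form factors are still taken from quark models or sum rules. We derive these form factors from a $1/N_c$ expansion of QCD in which the heavy spectator quark belongs to a two-index antisymmetric color representation. At leading order, all six form factors of each $1/2\to1/2$ channel equal heavy meson form factors times known coefficients. No diquark approximation or wave function enters. The relation covers the whole physical range of the charm decays and the small-recoil region of the bottom decays. At zero recoil we also determine the spin-averaged $1/N_c$ correction: the baryon form factor is the mean of the meson and the $\Lambda_c\to\Lambda$ form factors, up to $1/N_c^2$ and spectator mass corrections. With lattice input for $B_c\to B_s$ and $J/\psi\to D_s$, we obtain the $c\to s$ semileptonic widths. In particular $\Gamma(\Xi_{cc}^{++}\to\Xi_c^+\ell^+\nu)=(5.8\pm2.4)\times10^{-14}$~GeV, half of the light-front diquark result.
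\end{abstract}
\maketitle

\section{Introduction}

The $\Xi_{cc}^{++}$ was discovered in 2017~\cite{LHCb17}, and its partners $\Xi_{cc}^+$ and $\Omega_{cc}^+$ followed in 2026~\cite{LHCbXi,LHCbOm}. Measured yields can be turned into production rates only when some absolute branching fractions are known. This calls for reliable weak transition form factors.

Wang, Yu and Zhao~\cite{WYZ} calculated the $1/2\to1/2$ form factors in the light-front quark model. They treated the two spectators as a diquark and borrowed Gaussian wave functions from heavy mesons. They also pointed out that this approximation is crude and should be replaced by an analysis in QCD. Later calculations use extended and three-quark light-front models~\cite{Hu,Ke}, potential and bag models~\cite{AHN,Geng}, and QCD or light-cone sum rules~\cite{SR}. Each needs a model for the wave functions or for the hadronic continuum, and the widths differ by factors of about two. Heavy quark symmetry simplifies the $b\to c$ transitions~\cite{WS,FN,SWZM}, but it does not normalize the transitions to a light quark. We are not aware of a lattice calculation of these form factors.

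In this work we consider the decays
\begin{equation}
B(Q\,q_2\,Q')\to B'(q_1\,q_2\,Q'),
\end{equation}
induced by $\bar q_1\Gamma Q$, where $Q'$ is the heavy spectator and $q_2$ the light one. We show that their form factors are fixed by those of the meson transitions $Q\bar Q'\to q_1\bar Q'$:
\begin{itemize}
\item $cc$ sector: $\eta_c,J/\psi\to D_{(s)}^{(*)}$;
\item $bc$ sector with the $c$ quark decay: $B_c\to B_{(s)}^{(*)}$;
\item $bc$ sector with the $b$ quark decay: $B_c\to D^{(*)},\eta_c,J/\psi$;
\item $bb$ sector: $\eta_b,\Upsilon\to B^{(*)},B_c^{(*)}$.
\end{itemize}
Several of the meson form factors are known from lattice QCD, so the baryon form factors follow without adjustable parameters. Our main results are Eqs.~(\ref{main}) and (\ref{nlo}).

The large-$N_c$ limit we use goes back to Corrigan and Ramond~\cite{CR}. In it a baryon consists of two color strings that end on the same particle~\cite{HK}. It differs from the usual limit with $N_c$ valence quarks~\cite{Witten}, which has been applied to singly heavy baryon decays~\cite{JMW}. The closest earlier result that we know is an estimate of the $\Lambda_b\to\Lambda_c$ Isgur--Wise function from the square of the mesonic one, based on the assumption that the light quarks move independently~\cite{Korner}. To our knowledge, the reduction of doubly heavy baryon form factors to meson form factors and the $1/N_c$ correction below are new. The derivation rests on standard large-$N_c$ and heavy quark power counting.

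Section~\ref{sec:spec} fixes the states and masses. The form factors are derived in Sec.~\ref{sec:ff}. Semileptonic and nonleptonic decays are treated in Secs.~\ref{sec:sl} and \ref{sec:nl}, and we conclude in Sec.~\ref{sec:con}.

\section{Spectroscopy}\label{sec:spec}

We label the spins of the active quark, the light spectator and the heavy spectator by 1, 2 and 3. Let $j$ be the total spin of 1 and 2. The two states with $J=J_z=1/2$ are
\begin{equation}
|0\rangle=\frac{\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow}{\sqrt2},\qquad
|1\rangle=\frac{2\uparrow\uparrow\downarrow-\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow}{\sqrt6},
\label{states}
\end{equation}
and every ground-state spin-$1/2$ baryon can be written as
\begin{equation}
|\theta\rangle=\cos\theta\,|0\rangle+\sin\theta\,|1\rangle .
\end{equation}
The antitriplet of singly heavy baryons has $\theta=0$, and the sextet has $\theta=90^\circ$. A heavy pair of spin 1 corresponds to $\theta=-30^\circ$, and one of spin 0 to $\theta=60^\circ$. The former applies to all $cc$ and $bb$ baryons.

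For the $bc$ baryons we leave $\theta$ free. If the spectator is an infinitely heavy $b$ quark, $j$ is conserved and the mass eigenstates have $\theta=0$ and $90^\circ$.

We use $m_{\Xi_{cc}}=3.6216$~GeV and $m_{\Omega_{cc}}=3.726$~GeV from experiment~\cite{PDG,LHCbOm}, and $m_{\Xi_{bc}}=6.943$~GeV and $m_{\Omega_{bc}}=6.998$~GeV from the lattice~\cite{Brown}. Other masses and lifetimes are from Ref.~\cite{PDG}.

\section{Transition form factors at large $N_c$}\label{sec:ff}

\subsection{Color structure of the correlation functions}

We first take $Q$, $Q'$, $q_1$ and $q_2$ to be four different flavors. Identical quarks are treated in Sec.~\ref{sec:mix}. The initial baryon is interpolated by $\epsilon_{abc}h^aQ^bq_2^c$, where $h$ is the nonrelativistic field of $Q'$ and the spin indices are left open. The final baryon is interpolated by the same operator with $Q\to q_1$. The active quark and the light spectator are fully relativistic.

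At leading order in NRQCD, the Euclidean propagator of $h$ in a background gauge field is independent of spin. It is a sum over paths,
\begin{equation}
G(x,y)=\int_y^x{\cal D}z\;e^{-S[z]}\,U[z],\qquad S[z]=\frac{m_{Q'}}2\int d\tau\,\dot{\bm z}^2 ,
\end{equation}
where $U[z]\in SU(3)$ is the Wilson line along the path. The other two quark lines are
\begin{equation}
X=\int d^3u\,e^{i\bm p\cdot\bm u}\,S_{q_1}(x,u)\,\Gamma\,S_Q(u,y),\qquad Y=S_{q_2}(x,y).
\end{equation}
For a two-point function, $X$ is a single propagator. In either case the baryon correlator is
\begin{equation}
C=\int{\cal D}z\,e^{-S[z]}\,\big\langle\epsilon_{abc}\epsilon_{a'b'c'}U_{aa'}X_{bb'}Y_{cc'}\big\rangle .
\end{equation}

Since $\det U=1$, the cofactors of $U$ satisfy
\begin{equation}
\epsilon_{abc}\epsilon_{a'b'c'}U_{aa'}=U^*_{bb'}U^*_{cc'}-U^*_{bc'}U^*_{cb'} .
\end{equation}
Therefore, exactly for $N_c=3$,
\begin{equation}
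C=\int{\cal D}z\,e^{-S[z]}\,\big\langle W_XW_Y-W_{XY}\big\rangle ,
\label{corr}
\end{equation}
with the color traces
\begin{equation}
W_X=\tr(U^\dagger X),\qquad W_Y=\tr(U^\dagger Y),\qquad W_{XY}=\tr(U^\dagger XU^\dagger Y).
\end{equation}
The line $U^\dagger$ is that of a heavy antiquark. Hence $\int{\cal D}z\,e^{-S}\langle W_X\rangle$ is precisely the correlator of the meson transition $Q\bar Q'\to q_1\bar Q'$.

Equation~(\ref{corr}) is meaningful for any $N_c$. It is the correlator of $h_{ab}Q^aq_2^b$, where the valence spectator $h_{ab}=-h_{ba}$ carries two antifundamental indices. This defines our continuation. We take $N_c\to\infty$ at fixed $g^2N_c$ and a fixed number of sea flavors.

\subsection{Factorization}

The planar counting rules~\cite{tHooft,Witten} state that a single color trace is $O(N_c)$, while the connected average of two traces is $O(N_c^0)$. For each path this gives
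\begin{equation}
\langle W_XW_Y-W_{XY}\rangle=\langle W_X\rangle\langle W_Y\rangle\,[1+O(1/N_c)] .
\label{fact}
\end{equation}

Consider first a static spectator. Only the straight path contributes, and the baryon correlator becomes the product of two meson correlators. The light factor $\langle W_Y\rangle$ is the same in the two- and three-point functions. At large times it is proportional to $e^{-\bar\Lambda T}$ times the unit matrix in the spin 2, where $\bar\Lambda$ is the energy of the static-light ground state. It therefore cancels in the ratio
\begin{equation}
\frac{C_3(t',t)}{\sqrt{C_2'(2t')\,C_2(2t)}},
\end{equation}
whose large-time limit is the matrix element $T$ between unit-normalized states. Denoting meson quantities by a hat, we find
\begin{equation}
T(\bm p)=\hat T(\bm p)\otimes{\bf 1}_2\otimes{\bf 1}_3,\qquad M=\hat M+\bar\Lambda,\qquad M'=\hat M'+\bar\Lambda .
\label{T}
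\end{equation}
Here $\hat T$ is a $2\times2$ matrix acting on the spin 1.

The large-time limit does not spoil the expansion. At $N_c=\infty$ the states in Eq.~(\ref{fact}) are products of two discrete meson levels bound to the same source. The fourfold ground level is resolved by the exact quantum number $j$. Energies and matrix elements thus follow from nondegenerate perturbation theory in $1/N_c$ at each $j$. Powers of $T/N_c$ in the correlators are the expansion of the energy shifts.

For finite $m_{Q'}$ the two factors in Eq.~(\ref{fact}) still share the path $z$. By translation invariance, $\langle W_Y\rangle$ depends only on $\dot{\bm z}$. Parity forbids a linear term in the ground state, so
\begin{equation}
\ln\langle W_Y[z]\rangle={\rm const}-\bar\Lambda T+O(\dot{\bm z}^2).
\end{equation}
The last term has the size $\Lambda_{\rm QCD}\int\dot{\bm z}^2$. Compared with $S[z]$ it is a correction of order $\Lambda_{\rm QCD}/m_{Q'}$. The net change of velocity adds a correction of order $w-1$, where $w$ is the product of the two baryon velocities.

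Once these terms are dropped, $\langle W_Y\rangle$ leaves the path integral. Equation~(\ref{T}) then holds with the meson amplitude at the \emph{same} spectator mass, which retains all powers of $m_Q/m_{Q'}$. We collect the omitted effects, including the spin-dependent and relativistic terms of the spectator action, into
\begin{equation}
\varepsilon=O(\Lambda_{\rm QCD}/m_{Q'},\;v_{Q'}^2,\;w-1),
\end{equation}
where $v_{Q'}$ is the orbital velocity of the spectator. In the charm decays $w-1\lesssim0.1$ everywhere. In the bottom decays the result is restricted to small recoil.

\subsection{Spin structure and the six form factors}\label{sec:mix}

We use the form factors of Ref.~\cite{WYZ}, with $q=P-P'$:
\begin{align}
\langle B'|V_\mu|B\rangle&=\bar u'\Big[\gamma_\mu f_1+i\sigma_{\mu\nu}\frac{q^\nu}{M}f_2+\frac{q_\mu}{M}f_3\Big]u,\nonumber\\
\langle B'|A_\mu|B\rangle&=\bar u'\Big[\gamma_\mu g_1+i\sigma_{\mu\nu}\frac{q^\nu}{M}g_2+\frac{q_\mu}{M}g_3\Big]\gamma_5u .
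\end{align}
Define
\begin{equation}
\Delta=M-M',\qquad \Sigma=M+M',\qquad \kappa^2=\Delta^2-q^2,\qquad \eta^2=1-q^2/\Sigma^2 .
\end{equation}
For a static spectator, $\kappa=|\bm p|$. The helicity form factors are
\begin{align}
f_+&=f_1-\frac{q^2}{M\Sigma}f_2,& f_\perp&=f_1-\frac{\Sigma}{M}f_2,& f_0&=f_1+\frac{q^2}{M\Delta}f_3,\nonumber\\
g_+&=g_1+\frac{q^2}{M\Delta}g_2,& g_\perp&=g_1+\frac{\Delta}{M}g_2,& g_0&=g_1-\frac{q^2}{M\Sigma}g_3 .
\end{align}
We also set $\mu=f_\perp/\Sigma$. With the recoil along $z$, the timelike, longitudinal and transverse components of the currents are, up to constant phases,
\begin{align}
\frac{V_t}{\Sigma}&=\frac{\eta\Delta f_0}{\sqrt{q^2}},&
\frac{V_L}{\Sigma}&=\frac{\kappa f_+}{\sqrt{q^2}},&
\frac{\bm V_\perp}{\Sigma}&=\kappa\mu\; i\bm\sigma\times\bm e_z,\nonumber\\
\frac{A_t}{\Sigma}&=\frac{\kappa g_0}{\sqrt{q^2}}\,\sigma_z,&
\frac{A_L}{\Sigma}&=\frac{\eta\Delta g_+}{\sqrt{q^2}}\,\sigma_z,&
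\frac{\bm A_\perp}{\Sigma}&=\eta g_\perp\bm\sigma_\perp .
\label{hel}
\end{align}

This is the general form that rotations and parity allow for a spin $1/2$. It therefore also applies to $\hat T$, with $\bm\sigma\to\bm\sigma_1$ and meson masses, and it defines six hatted functions. The unit operator connects two pseudoscalar mesons. The operator $\bm\sigma_1$ connects a pseudoscalar and a vector meson with unit strength. Comparison with the standard meson helicity amplitudes gives
\begin{align}
\hat f_+&=\eta F_+,& \hat f_0&=F_0/\eta,& \hat\mu&=\eta V/\Sigma,\nonumber\\
\hat g_\perp&=A_1/\eta,& \hat g_0&=\eta A_0,&
\hat g_+&=\frac{(\Sigma\Delta-q^2)A_1-\eta^2\kappa^2A_2}{2\hat M'\Delta\,\eta}.
\label{meson}
\end{align}
Here $F_{+,0}$ are the usual $P\to P$ form factors, $V$ and $A_i$ are the $P\to V$ ones, and all kinematic quantities refer to the mesons. By spectator spin symmetry, a $V\to P$ transition can be used instead.

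It remains to evaluate $1$ and $\bm\sigma_1$ between baryon states. From Eq.~(\ref{states}),
\begin{equation}
\langle0|\sigma_{1z}|0\rangle=0,\qquad \langle0|\sigma_{1z}|1\rangle=-\frac1{\sqrt3},\qquad \langle1|\sigma_{1z}|1\rangle=\frac23 .
\end{equation}

Identical quarks are handled at $N_c=3$, before the continuation. Replace one quark of an identical pair by a degenerate valence copy. The original state and the symmetric state of the two flavors then belong to one triplet of an exact flavor $SU(2)$, under which the current is a doublet. By the Wigner--Eckart theorem, the physical amplitude is $\sqrt2$ times the amplitude for distinct flavors.

For a transition $|\theta\rangle\to|\theta'\rangle$ we thus obtain the coefficients
\begin{equation}
c_1=\nu\cos(\theta-\theta'),\qquad
c_\sigma=\nu\Big[\frac23\sin\theta\sin\theta'-\frac{\sin(\theta+\theta')}{\sqrt3}\Big],
\label{coef}
\end{equation}
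where $\nu$ contains one factor $\sqrt2$ for each identical pair in $B$ and in $B'$. They are listed in Table~\ref{tab:coef}.

By Eq.~(\ref{T}), the kinematic factors in Eq.~(\ref{hel}) agree for baryons and mesons up to the neglected terms. We arrive at
\begin{equation}
\boxed{\begin{aligned}
(f_+,\,f_0)&=c_1\,(\hat f_+,\,\hat f_0)+O(1/N_c,\varepsilon),\\
(\mu,\,g_\perp,\,g_+,\,g_0)&=c_\sigma\,(\hat\mu,\,\hat g_\perp,\,\hat g_+,\,\hat g_0)+O(1/N_c,\varepsilon),
\end{aligned}}
\label{main}
\end{equation}
where both sides are taken at the same $\kappa^2$.

\begin{table}[t]
\caption{Coefficients in Eq.~(\ref{main}) for transitions to singly heavy baryons. Multiply by $\sqrt2$ if $q_1=q_2$. The common sign of $c_1$ and $c_\sigma$ in a channel depends on the flavor phase convention.}\label{tab:coef}
\begin{tabular}{l|c|c}\hline\hline
transition & $c_1$ & $c_\sigma$\\\hline
$cc,bb\to$ antitriplet & $\sqrt6/2$ & $\sqrt6/6$\\
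$cc,bb\to$ sextet & $-\sqrt2/2$ & $-5\sqrt2/6$\\
$bc\to$ antitriplet & $\cos\theta$ & $-\sin\theta/\sqrt3$\\
$bc\to$ sextet & $\sin\theta$ & $\frac23\sin\theta-\cos\theta/\sqrt3$\\\hline\hline
\end{tabular}
\end{table}

Three remarks follow.
\begin{itemize}
\item In terms of the mixing coefficients of Ref.~\cite{WYZ}, $c_1=c_S+c_A$ and $c_\sigma=c_S-c_A/3$. Equation~(\ref{main}) thus fixes the ratio of axial-vector to scalar diquark form factors to be $1$ for $f_+$ and $-1/3$ for $g_+$ and $f_\perp$. The $\Xi_{cc}\to\Xi_c$ entries of that work give $0.98$, $-0.32$ and $-0.29$ at $q^2=0$. Its spin structure and its use of meson wave functions therefore have a basis in QCD. Equation~(\ref{main}) replaces the Gaussian overlaps by QCD matrix elements and supplies $f_3$ and $g_3$ as well.
\item The light spectator flavor enters the normalized form factors only through the neglected terms. Most of the SU(3) breaking between $\Xi$ and $\Omega$ decays should therefore be kinematic.
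\item Equation~(\ref{T}) holds for any Dirac structure $\Gamma$ and for spin-$3/2$ final states.
\end{itemize}

\subsection{The $1/N_c$ correction at zero recoil}

The first correction can be determined by varying the number of light spectators. Let the static source carry $n+1$ antisymmetrized antifundamental indices, and bind to it the active quark and $n$ light spectators of distinct flavors. With $X_0=X$ and $X_i=Y_i$, the correlator is
\begin{equation}
C^{(n)}=\sum_{\pi\in S_{n+1}}{\rm sgn}(\pi)\,\Big\langle\prod_{(i_1\dots i_k)\in\pi}\tr\big(U^\dagger X_{i_1}\cdots U^\dagger X_{i_k}\big)\Big\rangle ,
\end{equation}
where the product runs over the cycles of $\pi$. For $N_c=3$ there are three cases:
\begin{itemize}
\item $n=0$ is the meson.
\item $n=1$ is our baryon, Eq.~(\ref{corr}).
\item For $n=2$ the Wilson lines combine into $\det U^\dagger=1$, and the source decouples. With a $c\to s$ current and a $ud$ pair of isospin zero, $C^{(2)}$ is the $\Lambda_c\to\Lambda$ correlator.
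\end{itemize}

A permutation with $c$ cycles is $O(N_c^c)$, and a correlation between two traces costs $1/N_c^2$. Through relative order $1/N_c$, only the identity and the single transpositions survive, each with its traces factorized.

A transposition of two spectators multiplies the unchanged active loop, and it cancels in the normalized ratio. A transposition of the active quark with spectator $i$ involves only these two lines, so its contribution does not depend on $n$. Hence
\begin{equation}
T^{(n)}=\hat T+\frac1{N_c}\sum_{i=1}^n\big(t+\bm t\cdot\bm\sigma_{(i)}\big)+O(1/N_c^2).
\label{linear}
\end{equation}
Here $\hat T$ is the full meson amplitude at the same $N_c$, and $\bm\sigma_{(i)}$ is the spin of spectator $i$. The matrices $t$ and $\bm t$ act on the active spin and are independent of $n$.

For $n=1$, the trace over the spectator spin removes $\bm t$ and leaves $\bar T^{(1)}=\hat T+t/N_c$. For $n=2$, the $ud$ pair has spin zero, which also removes $\bm t$ and leaves $T^{(2)}=\hat T+2t/N_c$. Eliminating $t$ gives
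\begin{equation}
\bar T^{(1)}=\tfrac12\big(\hat T+T^{(2)}\big)+O(1/N_c^2).
\label{mean}
\end{equation}
At $N_c=3$ the $n=2$ system is no longer tied to the source and recoils freely. The counting then fails for the momentum dependence, and we use Eq.~(\ref{mean}) only at $\bm p=0$.

Let $v_j=f_0/c_1$ and $a_{j'j}=g_\perp/c_\sigma$ be the zero-recoil values for $|j\rangle\to|j'\rangle$. The operator $\sigma_{1z}$ has the elements $\pm1$ in the states $j=1$, $j_z=\pm1$, and it connects the two $j_z=0$ states with unit strength. Taking the traces of Eq.~(\ref{mean}) with $1$ and with $\sigma_{1z}$, we find
\begin{equation}
\boxed{\begin{aligned}
\bar v\equiv\frac{v_0+3v_1}{4}&=\frac{\hat f_0+f_0^{\Lambda_c\to\Lambda}}{2}+O(1/N_c^2,\varepsilon),\\
\bar a\equiv\frac{a_{01}+a_{10}+2a_{11}}{4}&=\frac{\hat g_\perp+g_\perp^{\Lambda_c\to\Lambda}}{2}+O(1/N_c^2,\varepsilon).
\end{aligned}}
\label{nlo}
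\end{equation}
The individual $v_j$ and $a_{j'j}$ still contain the undetermined spin-dependent term $\bm t/N_c$.

\subsection{Tests of the expansion}

The same arguments give relations that can already be compared with data.
\begin{itemize}
\item \emph{Energy release.} Equation~(\ref{linear}) has an analogue for the energies. The spin-averaged mass difference is $\bar\Delta=\hat\Delta$ at leading order, and $\bar\Delta=(\hat\Delta+m_{\Lambda_c}-m_\Lambda)/2$ at the next order. Such averages are familiar from quark models with pairwise forces. Table~\ref{tab:test} shows that the leading order is off by $9$--$14\%$ and that the correction removes most of the difference.
\item \emph{Axial couplings.} With a light active quark, Eq.~(\ref{T}) relates the heavy baryon couplings $g_2$, $g_3$ of chiral perturbation theory to the heavy meson coupling $g_1$. In the normalization of Ref.~\cite{DLM} it gives the quark model ratios $g_2=2g_1$ and $g_3=\sqrt2g_1$. The lattice value $g_1=0.449(51)$ then predicts $0.90(10)$ and $0.64(7)$, while the direct results are $0.84(20)$ and $0.71(13)$~\cite{DLM}.
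\item \emph{Isgur--Wise slope.} Applied to a Wilson line with a cusp, Eq.~(\ref{fact}) yields the relation $\rho_\Lambda^2=2\rho^2-1/2$ of Ref.~\cite{Korner}. A meson slope $\rho^2\approx1.1$ gives $1.7$, and the measured value is $1.63\pm0.11$~\cite{LHCbslope}.
\end{itemize}

\begin{table}[t]
\caption{Spin-averaged energy release in GeV. Unobserved masses and hyperfine splittings are from lattice QCD, with the baryons taken from Ref.~\cite{Brown} and $m_{B_c^*}-m_{B_c}\approx55$~MeV.}\label{tab:test}
\begin{tabular}{l|c|c|c}\hline\hline
 & leading order & with $1/N_c$ term & baryon masses\\\hline
$\Xi_{cc}\to\Xi_c$ & 0.99 & 1.08 & 1.09\\
$\Xi_{bc}\to\Xi_b$ & 0.91 & 1.04 & 1.06(5)\\\hline\hline
\end{tabular}
\end{table}

The corrections are not small for every observable. The color factor between the active quark and the heavy spectator is $-C_F(N_c-2)/(N_c-1)$, which at $N_c=3$ is half of the meson value. The remainder is carried by the light spectator, so the total is $-C_F$ for every $N_c$. The correction thus spreads part of the charge over the light cloud.

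The tests show that this matters little for extended overlaps. It matters much more when the short-distance attraction between two heavy quarks controls the momentum dependence, as it does in the bottom decays. We therefore give numerical results only for the charm decays, and we concentrate on the dominant $c\to s$ modes.

\subsection{Numerical results for transition form factors}\label{sec:num}

Lattice results exist for $B_c\to B_s$~\cite{Cooper} and for $J/\psi\to D_s$~\cite{Meng}. We take the spin-independent functions from the former and the spin-dependent ones from the latter, in both the $cc$ and the $bc$ sector. One of the two inputs then has the wrong spectator mass. This is an additional approximation, supported by the mild dependence on that mass found in Ref.~\cite{Cooper}.

The $B_c\to B_s$ form factor $F_+$ rises from about $0.6$ at $q^2=0$ to about $1.0$ at zero recoil, where $F_0\approx0.9$. We use these rounded values for the slope. The normalization is fixed by the lattice width, $\Gamma/|V_{cs}|^2=1.74\times10^{-14}$~GeV.

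For $J/\psi\to D_s$, Ref.~\cite{Meng} gives, in GeV units,
\begin{equation}
\Sigma A_1=2.62+0.57q^2+0.19q^4,\qquad \frac{2\hat M\hat M'}{\Sigma}V=3.38+1.29q^2+0.10q^4 .
\end{equation}
Equation~(\ref{meson}) then leads to
\begin{equation}
\hat f_+=0.98\,e^{-0.60\kappa^2},\qquad
\hat g_\perp=0.74\,e^{-0.28\kappa^2},\qquad
\hat\mu=0.415\,e^{-0.32\kappa^2}\ {\rm GeV}^{-1},
\label{input}
\end{equation}
with $\kappa$ in GeV. The last two forms reproduce the lattice curves within $2\%$. The first must be extrapolated beyond the meson endpoint $\kappa=0.91$~GeV, and we assign it a slope error of $0.15$~GeV$^{-2}$.

We set $\hat g_+=\hat g_\perp$. This is exact at zero recoil and holds within $2\%$ for the central $\Lambda_c\to\Lambda$ form factors of Ref.~\cite{Meinel}.\footnote{We do not use the longitudinal functions $F_{2,3}$ of Ref.~\cite{Meng}. Combined according to the Euclidean decomposition in Eq.~(8) of that work, they give us ${\cal B}(J/\psi\to D_se\nu)\approx3.7\times10^{-10}$. We reproduce the value $2.0\times10^{-10}$ quoted there with the opposite relative sign, and we cannot settle the difference. Our choice corresponds to $2.9\times10^{-10}$. We assign $30\%$ to the spin-dependent part of the widths to cover both readings.}

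At zero recoil, Ref.~\cite{Meinel} gives $f_0^{\Lambda_c\to\Lambda}=1.03$ and $g_\perp^{\Lambda_c\to\Lambda}=0.88$. From Eq.~(\ref{nlo}) we obtain
\begin{equation}
\bar v\approx0.97,\qquad \bar a\approx0.81 .
\label{nlonum}
\end{equation}
The $1/N_c$ terms raise the leading-order values $0.9$ and $0.74$ by less than $10\%$.

\section{Semi-leptonic decays}\label{sec:sl}

\subsection{Decay widths}

For a massless lepton, Eq.~(\ref{hel}) gives
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{\rm CKM}|^2\Sigma^3\eta\kappa}{192\pi^3M^3}
\Big[\kappa^2f_+^2+\eta^2\Delta^2g_+^2+2q^2\big(\eta^2g_\perp^2+\kappa^2\mu^2\big)\Big].
\end{equation}
We insert Eq.~(\ref{main}), keep the physical baryon masses in the kinematics, and set $y=\kappa^2/\Delta^2$. The longitudinal and transverse widths become
\begin{equation}
\Gamma_L=\Gamma_0\,(c_1^2I_1+c_\sigma^2I_L),\qquad \Gamma_T=\Gamma_0\,c_\sigma^2I_T,\qquad
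\Gamma_0=\frac{G_F^2|V_{\rm CKM}|^2\Delta^5\Sigma^3}{192\pi^3M^3},
\end{equation}
where
\begin{align}
I_1&=\int_0^1dy\,\eta\,y^{3/2}\hat f_+^2,\qquad I_L=\int_0^1dy\,\eta^3y^{1/2}\hat g_+^2,\nonumber\\
I_T&=2\int_0^1dy\,\eta\,y^{1/2}(1-y)\big(\eta^2\hat g_\perp^2+\Delta^2y\,\hat\mu^2\big).
\end{align}

\subsection{Numerical results}

With $|V_{cs}|=0.974$ and Eq.~(\ref{input}), we obtain the integrals in Table~\ref{tab:int} and the widths in Tables~\ref{tab:cc} and \ref{tab:bc}.

Guided by the tests above, we assign $20\%$ to the amplitudes, or $40\%$ to the widths, for the omitted $1/N_c$ and mass corrections. This is an estimate and not a bound. We add in quadrature $10\%$ on $I_1$ and $30\%$ on $I_L+I_T$ for the inputs.

\begin{table}[t]
\caption{Phase space factors and integrals. $\Delta$ is in GeV and $\Gamma_0$ in $10^{-14}$~GeV.}\label{tab:int}
\begin{tabular}{l|c|c|c|c|c}\hline\hline
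channel & $\Delta$ & $\Gamma_0$ & $I_1$ & $I_L$ & $I_T$\\\hline
$\Xi_{cc}\to\Xi_c$ & 1.154 & 21.1 & 0.130 & 0.232 & 0.241\\
$\Xi_{cc}\to\Xi_c'$ & 1.043 & 13.5 & 0.157 & 0.252 & 0.251\\
$\Omega_{cc}\to\Omega_c$ & 1.031 & 12.9 & 0.160 & 0.254 & 0.252\\
$\Xi_{bc}\to\Xi_b$ & 1.151 & 27.0 & 0.131 & 0.237 & 0.247\\
$\Xi_{bc}\to\Xi_b'$ & 1.008 & 14.4 & 0.166 & 0.261 & 0.258\\
$\Omega_{bc}\to\Omega_b$ & 0.952 & 11.0 & 0.181 & 0.271 & 0.262\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{The $cc$ sector: semileptonic widths in $10^{-14}$~GeV, compared with the light-front diquark model~\cite{WYZ} and a three-body potential model~\cite{AHN}.}\label{tab:cc}
\begin{tabular}{l|c|c|c|c}\hline\hline
channel & this work & $\Gamma_L/\Gamma_T$ & Ref.~\cite{WYZ} & Ref.~\cite{AHN}\\\hline
$\Xi_{cc}\to\Xi_c\ell\nu$ & $5.8\pm2.4$ & 5.8 & 11.5 & 5.8\\
$\Xi_{cc}\to\Xi_c'\ell\nu$ & $10\pm5$ & 1.2 & 12.8 & 9.6\\
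$\Omega_{cc}\to\Omega_c\ell\nu$ & $20\pm10$ & 1.2 & 25.5 & 18.6\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{The $bc$ sector with the $c$ quark decay: semileptonic widths in $10^{-14}$~GeV, with errors of $40$--$50\%$. The results of Ref.~\cite{WYZ} are in brackets.}\label{tab:bc}
\begin{tabular}{l|c|c|c}\hline\hline
channel & $\theta=0$ & $\theta=-30^\circ$ & $\theta=60^\circ$\\\hline
$\Xi_{bc}\to\Xi_b\ell\nu$ & 3.5 & 3.7 [7.13] & 4.2 [5.64]\\
$\Xi_{bc}\to\Xi_b'\ell\nu$ & 2.5 & 5.8 [5.86] & 2.4 [3.50]\\
$\Omega_{bc}\to\Omega_b\ell\nu$ & 3.9 & 9.1 [8.66] & 4.0 [5.18]\\\hline\hline
\end{tabular}
\end{table}

We add some comments on these results.
\begin{itemize}
\item With $\tau_{\Xi_{cc}^{++}}=256$~fs, the branching fractions into $\Xi_c^+\ell^+\nu$ and $\Xi_c^{\prime+}\ell^+\nu$ are $(2.2\pm0.9)\%$ and $(4\pm2)\%$.
\item The sextet widths agree with Ref.~\cite{WYZ} within errors, but the $\Xi_{cc}\to\Xi_c$ width is half as large. This mode is dominated by $f_+$. The diquark model has $f_+/c_1=0.75$ at $\kappa=1.15$~GeV, whereas the lattice meson form factor has already dropped to about $0.6$ at $\kappa=0.91$~GeV. Our result supports the smaller widths of the three-body models~\cite{AHN,Ke}.
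\item Rescaling the amplitudes to Eq.~(\ref{nlonum}) would raise the widths by $15$--$20\%$. We do not include this shift, because the corresponding correction to the slopes is unknown. Matching at equal $q^2/q^2_{\rm max}$ instead of equal $\kappa$ is another higher-order change. It would give $7.8\times10^{-14}$~GeV for $\Xi_{cc}\to\Xi_c$. Each shift lies within the quoted error.
\item For $\Xi_{cc}\to\Xi_c^*$, completeness of the spin states gives the weight $2-1/6-25/18=4/9$ for $I_L+I_T$, and a width of $2.3\times10^{-14}$~GeV. The three ground states then add up to $1.9\times10^{-13}$~GeV. As a rough check, twice the inclusive semileptonic width of a $D$ meson is $2.0\times10^{-13}$~GeV.
\item The $\Xi_{bc}\to\Xi_b\ell\nu$ width is $(3.5\cos^2\theta+4.4\sin^2\theta)\times10^{-14}$~GeV, so it barely depends on the unknown mixing angle. Its transverse part is proportional to $\sin^2\theta$ and could be used to measure that angle.
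\end{itemize}

\section{Non-leptonic decays}\label{sec:nl}

Neglecting the pion mass, the factorizable width for $B\to B'\pi^+$ is
\begin{equation}
\Gamma=\frac{G_F^2|V_{cs}V_{ud}|^2a_1^2f_\pi^2}{32\pi}\,\frac{(\Sigma\Delta)^3}{M^3}\,
\big[c_1^2\hat f_+^2+c_\sigma^2\hat g_+^2\big]_{\kappa=\Delta}.
\end{equation}
We take $a_1=1.07$, $f_\pi=130.4$~MeV and $|V_{ud}|=0.974$, as in Ref.~\cite{WYZ}. In units of $10^{-14}$~GeV, the widths of $\Xi_{cc}\to\Xi_c\pi$, $\Xi_{cc}\to\Xi_c'\pi$ and $\Omega_{cc}\to\Omega_c\pi$ are $5.8$, $7.3$ and $15$. The diquark model gives $15.7$, $11.0$ and $21.8$.

The ratio of the $\Xi_c'\pi$ and $\Xi_c\pi$ rates moves from $0.70$ to $1.3$, and LHCb finds $1.41\pm0.17\pm0.10$~\cite{LHCbratio}. These numbers are only indicative. They depend on the endpoint, where Eq.~(\ref{input}) is least certain, and they omit the $W$-exchange type amplitudes in the $\Xi_{cc}$ modes.

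\section{Conclusions}\label{sec:con}

We have derived the $1/2\to1/2$ form factors of doubly heavy baryons from a large-$N_c$ and heavy spectator expansion of QCD. An exact color identity writes the baryon correlator as a product of two meson loops minus an exchange term, and the exchange term is suppressed by $1/N_c$. All six form factors are then given by meson form factors through Eq.~(\ref{main}). At zero recoil, the spin-averaged $1/N_c$ correction is fixed by $\Lambda_c\to\Lambda$ through Eq.~(\ref{nlo}). The same relation reproduces the spin-averaged mass differences to about $20$~MeV in their central values.

The gain over earlier calculations is that no model of the baryon enters and the omitted terms are identified. The present widths are not yet more precise than the spread of the models, and for the bottom decays we have obtained relations but no reliable numbers. The following steps would improve on this.
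\begin{itemize}
\item Meson input: lattice results for $B_c\to B_s^*$, $\eta_c\to D_s$ and the longitudinal $J/\psi\to D_s$ amplitude would remove the extra approximations of Sec.~\ref{sec:num}.
\item The exchange term: a lattice calculation of $W_{XY}$ would give the complete $1/N_c$ correction, including its spin and recoil dependence.
\item Bottom decays: here the factorization should be combined with the $N_c=3$ potential between the two heavy quarks, as is done for $b\to c$ in Ref.~\cite{WS}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{LHCb17} LHCb Collaboration, Phys. Rev. Lett. {\bf 119}, 112001 (2017).
\bibitem{LHCbXi} LHCb Collaboration, arXiv:2603.28456.
\bibitem{LHCbOm} LHCb Collaboration, arXiv:2609.21921.
\bibitem{WYZ} W.~Wang, F.~S.~Yu and Z.~X.~Zhao, Eur. Phys. J. C {\bf 77}, 781 (2017), arXiv:1707.02834.
\bibitem{Hu} X.~H.~Hu, R.~H.~Li and Z.~P.~Xing, arXiv:2001.06375.
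\bibitem{Ke} H.~W.~Ke {\it et al.}, arXiv:1912.01435.
\bibitem{AHN} C.~Albertus, E.~Hern\'andez and J.~Nieves, Phys. Lett. B {\bf 704}, 499 (2011); arXiv:1206.5612.
\bibitem{Geng} C.~Q.~Geng {\it et al.}, arXiv:2211.04372.
\bibitem{SR} Y.~J.~Shi, W.~Wang and Z.~X.~Zhao, arXiv:1902.01092; X.~H.~Hu and Y.~J.~Shi, arXiv:1910.07909; G.~L.~Yu {\it et al.}, arXiv:2601.06427.
\bibitem{WS} M.~J.~White and M.~J.~Savage, Phys. Lett. B {\bf 271}, 410 (1991).
\bibitem{FN} J.~M.~Flynn and J.~Nieves, Phys. Rev. D {\bf 76}, 017502 (2007); E.~Hern\'andez, J.~Nieves and J.~M.~Verde-Velasco, arXiv:0710.1186.
\bibitem{SWZM} Y.~J.~Shi, W.~Wang, Z.~X.~Zhao and U.-G.~Mei{\ss}ner, arXiv:2002.02785.
\bibitem{CR} E.~Corrigan and P.~Ramond, Phys. Lett. B {\bf 87}, 73 (1979).
\bibitem{HK} C.~Hoyos and A.~Karch, Phys. Rev. D {\bf 79}, 125021 (2009).
\bibitem{Witten} E.~Witten, Nucl. Phys. B {\bf 160}, 57 (1979).
\bibitem{JMW} E.~Jenkins, A.~V.~Manohar and M.~B.~Wise, arXiv:hep-ph/9208248; C.~K.~Chow, arXiv:hep-ph/9408364.
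\bibitem{Korner} J.~G.~K\"orner, arXiv:hep-ph/9901282, and references therein.
\bibitem{PDG} Particle Data Group, Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{Brown} Z.~S.~Brown, W.~Detmold, S.~Meinel and K.~Orginos, Phys. Rev. D {\bf 90}, 094507 (2014).
\bibitem{tHooft} G.~'t~Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).
\bibitem{DLM} W.~Detmold, C.-J.~D.~Lin and S.~Meinel, Phys. Rev. Lett. {\bf 108}, 172003 (2012).
\bibitem{LHCbslope} LHCb Collaboration, Phys. Rev. D {\bf 96}, 112005 (2017).
\bibitem{Cooper} L.~J.~Cooper {\it et al.} (HPQCD Collaboration), arXiv:2003.00914.
\bibitem{Meng} Y.~Meng {\it et al.}, arXiv:2407.13568.
\bibitem{Meinel} S.~Meinel, Phys. Rev. Lett. {\bf 118}, 082001 (2017), arXiv:1611.09696.
\bibitem{LHCbratio} LHCb Collaboration, JHEP {\bf 05}, 038 (2022).
\end{thebibliography}

\end{document}
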